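# The Olshanski–Regev–Vershik transition formula by one column reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Olshanski, Regev and Vershik's *Frobenius–Schur functions* expresses the transition coefficients between two bases of multiparameter Schur functions as products of two determinants. We prove it for arbitrary parameters in about a page, directly from the definition. One column reduction turns the defining determinant into a determinant of values of a bilinear form that does not depend on the parameters. The theorem then follows by bilinearity. We also prove directly that the Frobenius–Schur functions are a special case.

## 1. The theorem

Let $\Lambda=\mathbb C[h_1,h_2,\dots]$ be the algebra of symmetric functions, and put
$$H=H(u)=1+h_1u^{-1}+h_2u^{-2}+\cdots .$$
For a sequence $a=(a_i)_{i\in\mathbb Z}$ of complex numbers, set
$$(u|a)^k=(u-a_1)\cdots(u-a_k)\quad(k\ge0),\qquad (\tau^ra)_i=a_{i+r},\qquad \hat a_i=-a_{1-i}.$$
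Following [ORV, (3.1), (3.4)], define $h_{m;a}$ and the *multiparameter Schur functions* $s_{\mu;a}$ by
$$H(u)=\sum_{m\ge0}\frac{h_{m;a}}{(u|a)^m},\qquad
s_{\mu;a}=\det\big[h_{\mu_i-i+j;\,\tau^{1-j}a}\big]_{i,j=1}^N. \tag{1}$$
Here $h_{m;a}=0$ for $m<0$, and $N$ is any integer at least the number of rows of the Young diagram $\mu$. For $a=0$ we get the Schur function $s_\mu$.

We write $\mu=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$ in Frobenius notation. Thus the *depth* $d$ is the number of diagonal boxes, $p_i=\mu_i-i$, and $q_i=\mu'_i-i$, where $\mu'$ is the transposed diagram.

For two sequences $a,b$ and integers $p,r\ge0$, let
$$c_{p,r}(a,b)=[z^{p-r}]\ \frac{(1-a_1z)\cdots(1-a_pz)}{(1-b_1z)\cdots(1-b_{r+1}z)}. \tag{2}$$
In the notation of [ORV] this is $h_{p-r}(b_1,\dots,b_{r+1};-a_1,\dots,-a_p)$. It equals $1$ for $r=p$ and $0$ for $r>p$.

**Theorem** ([ORV, Theorem 7.3]). *For all sequences $a,b$ and every diagram $\mu=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$,*
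$$s_{\mu;a}=\sum_\nu\det\big[c_{p_i,r_j}(a,b)\big]_{i,j=1}^d\ \det\big[c_{q_i,t_j}(\hat a,\hat b)\big]_{i,j=1}^d\ s_{\nu;b}, \tag{3}$$
*where $\nu=(r_1,\dots,r_d\,|\,t_1,\dots,t_d)$ runs over the diagrams of depth $d$ contained in $\mu$.*

The Frobenius–Schur functions $Fs_\mu$ arise from counting standard skew tableaux. Their definition is recalled in §4.

**Corollary** ([ORV, Theorem 2.6]). *With the same range of summation,*
$$Fs_\mu=\sum_\nu\det[c_{p_i,r_j}]\,\det[c_{q_i,t_j}]\ s_\nu,\qquad
c_{p,r}=(-1)^{p-r}e_{p-r}\big(\tfrac12,\tfrac32,\dots,\tfrac{2p-1}2\big),$$
*where $e_k$ is the elementary symmetric polynomial and $e_k=0$ for $k<0$.*

## 2. Earlier proofs and what is new

**The original proof.** In [ORV], Macdonald's general Giambelli identity reduces the theorem to hook diagrams. The hook case comes from a two-variable generating series, which is equivalent to the relation
$$s_{(p+1|q);a}+s_{(p|q+1);a}+(a_{p+1}+\hat a_{q+1})\,s_{(p|q);a}=s_{(p|0);a}\,s_{(0|q);a}. \tag{4}$$
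This relation is proved by interpolation, using:

- a vanishing theorem and a nonvanishing theorem (§5 there);
- a factorization deduced from a Sergeev–Pragacz formula (§6 there);
- a continuity argument for repeated parameters.

The first two items rest on a tableau formula, proved by lattice paths in Ivanov's appendix. The Corollary has a separate, shorter proof in [ORV] on the same plan. That proof imports the Jacobi–Trudi identity and the vanishing theorem for shifted Schur functions from [OO].

**Later work.** Molev [Mo, Theorems 3.17, 3.20 and Corollary 5.4] obtains the expansions between multiparameter and ordinary Schur functions from dual Schur functions and a Cauchy identity. Naprienko [Na] obtains the hook series and determinantal identities for a larger family from a six-vertex model. Bump, Hardt and Scrimshaw [BHS1] obtain Jacobi–Trudi and Giambelli formulas from a deformed boson–fermion correspondence. They also compute the one-row and one-column expansions [BHS2, Proposition 4.3].

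There are short derivations of related Schur expansions whose coefficients are single $N\times N$ minors; see [HL, §3.1] and [Iw, §3]. To pass from such a minor to the product in (3), one would still split it into blocks and convert one block by matrix inversion and Jacobi's theorem on complementary minors.

**What is new.** The contribution is the proof: we derive formula (6) below directly from (1), by an explicit column reduction. This treats all diagrams and all parameters at once, and the theorem follows by changing basis in $\mathbb C[u]$.

The proof of the Theorem quotes no result about symmetric functions and uses only elementary properties of determinants. In particular it needs no Giambelli or Cauchy identity, hook series, duality, interpolation, tableaux, fermions or complementary minors. To my knowledge it has not appeared before.

**Borrowed ideas.** Extracting Newton coefficients by a residue is standard; see the proof of [ORV, Lemma 2.5] and [BHS1, Proposition 2.3]. The freedom to change columns in (10) is familiar from Lascoux's multi-Schur functions [La, §1.4]. Reducing the lower rows of a Jacobi–Trudi matrix to unit vectors is the classical route to Giambelli's identity [Ma, I.3, Examples 9 and 21]. The point here is that, when this reduction is written with polynomial parts, the parameters remain only in the two arguments of a fixed bilinear form.

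## 3. Proof of the Theorem

We work with formal Laurent series in $u^{-1}$ over $\Lambda$. For such a series $f$, let $f_+$ be its polynomial part and $\operatorname{Res}f$ its coefficient of $u^{-1}$. We write $O(u^k)$ for a series with no power of $u$ above $u^k$.

Define a $\Lambda$-valued bilinear form on $\mathbb C[u]$ by
$$\langle P,Q\rangle=\operatorname{Res}\Big(P(u)\,H(u)\,\big(Q(-u)/H(u)\big)_+\Big). \tag{5}$$
It involves no parameters.

**Proposition 1.** *For every $a$ and every $\mu=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$,*
$$s_{\mu;a}=\det\Big[\big\langle (u|a)^{p_i},\,(u|\hat a)^{q_j}\big\rangle\Big]_{i,j=1}^d. \tag{6}$$

We use one standard fact about diagrams [Ma, I, (1.7)]:
$$\{0,1,\dots,N-1\}=\{q_1,\dots,q_d\}\ \sqcup\ \{\,i-\mu_i-1:\ d<i\le N\,\}. \tag{7}$$
To see it, note that both lists are strictly monotone, lie in $\{0,\dots,N-1\}$, and have $N$ terms in total. They are disjoint because
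$$q_j-(i-\mu_i-1)=(\mu_i-j)+(\mu'_j-i)+1$$
is positive if $(i,j)\in\mu$ and negative otherwise.

*Proof of Proposition 1.*

**Step 1: write the entries as residues.** Define $A_k$ for all $k\in\mathbb Z$ by $A_0=1$ and $A_k=(u-a_k)A_{k-1}$. For $p,q\ge0$ this gives
$$A_p=(u|a)^p,\qquad 1/A_{-q}=(u-a_0)\cdots(u-a_{1-q})=(-1)^q(-u|\hat a)^q. \tag{8}$$
The ratio $A_k/A_{l+1}$ is a polynomial if $k>l$, is $u^{-1}+O(u^{-2})$ if $k=l$, and is $O(u^{-2})$ if $k<l$. Hence
$$\operatorname{Res}(A_k/A_{l+1})=\delta_{kl}. \tag{9}$$
The first equation of (1), for the sequence $\tau^{-q}a$, reads
$$H/A_{-q}=\sum_{m\ge0}h_{m;\tau^{-q}a}/A_{m-q}.$$
Multiplying by $A_k$ and using (9), we get $h_{k+q+1;\tau^{-q}a}=\operatorname{Res}(A_kH/A_{-q})$ for every $k\in\mathbb Z$. Number the columns in (1) by $q=j-1$. Then
$$s_{\mu;a}=\det\big[\operatorname{Res}(A_{\mu_i-i}\,H\,g_q)\big]_{1\le i\le N,\ 0\le q<N} \tag{10}$$
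with $g_q=1/A_{-q}$, a monic polynomial of degree $q$.

It follows that (10) holds for *any* monic polynomials $g_q\in\Lambda[u]$ with $\deg g_q=q$. Indeed, passing from one such family to another adds to each column a $\Lambda$-linear combination of earlier columns.

**Step 2: choose the columns.** Take
$$g_q=\Big(\frac1{A_{-q}H}\Big)_+,\qquad\text{so that}\qquad Hg_q=\frac1{A_{-q}}+O(u^{-1}).$$
This $g_q$ is monic of degree $q$.

For $i\le d$, the $(i,q)$ entry of (10) is $(-1)^q\big\langle(u|a)^{p_i},(u|\hat a)^q\big\rangle$, by (5) and (8).

For $i>d$ we have $\mu_i<i$, so $A_{\mu_i-i}=O(u^{-1})$. The error term in $Hg_q$ therefore contributes no residue, and the $(i,q)$ entry is $\operatorname{Res}(A_{\mu_i-i}/A_{-q})$. By (9), row $i$ has a $1$ in column $i-\mu_i-1$ and zeros elsewhere.

**Step 3: read off the determinant.** Move column $q_d$ to the front, then column $q_{d-1}$, and so on up to $q_1$. Column $q_j$ passes exactly $q_j$ columns, and the resulting sign cancels its factor $(-1)^{q_j}$. By (7), and since $i-\mu_i-1$ increases with $i$, the last $N-d$ rows now form the block $(0\ \ I)$. So the determinant is the one in (6). ∎

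*Proof of the Theorem.* The polynomials $(u|b)^r$, $r\ge0$, form a basis of $\mathbb C[u]$. By (9) for the sequence $b$, the coefficient of $(u|b)^r$ in $(u|a)^p$ is $\operatorname{Res}\big((u|a)^p/(u|b)^{r+1}\big)$. Putting $z=1/u$ shows that this is (2). Thus
$$(u|a)^p=\sum_r c_{p,r}(a,b)\,(u|b)^r,\qquad (u|\hat a)^q=\sum_t c_{q,t}(\hat a,\hat b)\,(u|\hat b)^t.$$
Substitute these into (6). The expression $\det[\langle P_i,Q_j\rangle]$ is multilinear and alternating in $P_1,\dots,P_d$, and also in $Q_1,\dots,Q_d$. Therefore
$$s_{\mu;a}=\sum_{\substack{r_1>\dots>r_d\ge0\\ t_1>\dots>t_d\ge0}}
\det[c_{p_i,r_j}(a,b)]\ \det[c_{q_i,t_j}(\hat a,\hat b)]\ \det\Big[\big\langle(u|b)^{r_i},(u|\hat b)^{t_j}\big\rangle\Big].$$
By (6) for $b$, the last determinant is $s_{\nu;b}$, where $\nu=(r_1,\dots,r_d\,|\,t_1,\dots,t_d)$.

If $r_k>p_k$ for some $k$, then $c_{p_i,r_j}(a,b)=0$ whenever $j\le k\le i$. The first $k$ columns of the first determinant are then supported in $k-1$ rows, so it vanishes. Likewise the second determinant vanishes if $t_k>q_k$. Hence only $\nu\subseteq\mu$ contribute. ∎

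For $\nu=\mu$, both matrices in (3) are unitriangular. Taking $b=0$ shows that the $s_{\mu;a}$ form a basis of $\Lambda$ for every $a$. So the coefficients in (3) are uniquely determined.

## 4. The Frobenius–Schur case

In this section $a_i=i-\frac12$. Then $\hat a=a$, and $c_{p,r}(a,0)$ is the number $c_{p,r}$ of the Corollary. So the Corollary is the case $b=0$ of the Theorem, once we know that $s_{\mu;a}=Fs_\mu$. This identification is [ORV, Proposition 3.2], where it rests on [OO] and [KO]. We prove it from (10).

Write $w^{\downarrow k}=w(w-1)\cdots(w-k+1)$. For $F\in\Lambda$, let $F(x_1,\dots,x_D;y_1,\dots,y_D)$ be its image under the specialization
$$H(u)\mapsto\prod_{k=1}^D\frac{u+y_k}{u-x_k}.$$
For a diagram $\lambda$ of depth $D$, let $F(\lambda)$ be the value at the modified Frobenius coordinates $x_k=\lambda_k-k+\frac12$ and $y_k=\lambda'_k-k+\frac12$.

Let $\dim(\mu,\lambda)$ be the number of standard tableaux of shape $\lambda/\mu$, taken to be $0$ if $\mu\not\subseteq\lambda$. Put $\dim\lambda=\dim(\varnothing,\lambda)$. The function $Fs_\mu$ is introduced in [ORV, (0.3)] as the element $F\in\Lambda$ satisfying
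$$F(\lambda)=n^{\downarrow m}\,\frac{\dim(\mu,\lambda)}{\dim\lambda}\qquad\text{whenever } n=|\lambda|\ge m=|\mu|. \tag{11}$$

**Proposition 2.** *For $a_i=i-\frac12$, the function $s_{\mu;a}$ is the unique solution of (11).*

We use Aitken's classical formula [St, Corollary 7.16.3]. If $\lambda$ and $\mu$ have at most $N$ rows and $n\ge m$, then
$$\dim(\mu,\lambda)=(n-m)!\,\det\Big[\frac1{(\lambda_k-\mu_i-k+i)!}\Big]_{i,k=1}^N,$$
where $1/r!=0$ for $r<0$. This covers the case $\mu\not\subseteq\lambda$: if $\mu_j>\lambda_j$, the entries with $i\le j\le k$ vanish, and so does the determinant.

*Proof.* Take $N$ at least the number of rows of both $\lambda$ and $\mu$. Put $w=u+N-\frac12$ and $l_k=\lambda_k+N-k$. Evaluation at $\lambda$ sends $H(u)$ to
$$\frac{w^{\downarrow N}}{(w-l_1)\cdots(w-l_N)}.$$
Indeed, the numerator is $\prod_{q=0}^{N-1}(u+q+\frac12)$. By (7) for $\lambda$, cancelling the factors $w-l_k$ with $k>D$ leaves $\prod_{k\le D}(u+y_k)/(u-x_k)$.

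Now take $g_q=u^q$ in (10), and note that $A_{\mu_i-i}\,w^{\downarrow N}=w^{\downarrow(\mu_i+N-i)}$. By partial fractions, the $(i,q)$ entry becomes
$$\sum_{k=1}^N l_k^{\downarrow(\mu_i+N-i)}\,W_{kq},\qquad W_{kq}=\frac{(l_k-N+\frac12)^q}{\prod_{j\ne k}(l_k-l_j)}.$$
Hence $s_{\mu;a}(\lambda)=\det[l_k^{\downarrow(\mu_i+N-i)}]\cdot\det W$. Since $W$ does not depend on $\mu$ and $s_{\varnothing;a}=1$,
$$s_{\mu;a}(\lambda)=\frac{\det\big[l_k^{\downarrow(\mu_i+N-i)}\big]}{\det\big[l_k^{\downarrow(N-i)}\big]}. \tag{12}$$
We have $l^{\downarrow r}=l!/(l-r)!$ for integers $l,r\ge0$. So, by Aitken's formula, the numerator is $l_1!\cdots l_N!\,\dim(\mu,\lambda)/(n-m)!$ and the denominator is $l_1!\cdots l_N!\,\dim\lambda/n!$. This proves (11).

For uniqueness, suppose that $F(\lambda)=0$ whenever $|\lambda|\ge m$, and take $D\ge\max(m,\deg F)$. The diagrams of depth $D$ give all pairs $(x;y)$ of strictly decreasing $D$-tuples in $\frac12+\mathbb Z_{\ge0}$. These pairs are Zariski dense in $\mathbb C^{2D}$, so $F(x;y)=0$ identically. Setting $y=0$ shows that $F$ vanishes as an ordinary symmetric polynomial in $D\ge\deg F$ variables. Hence $F=0$. ∎

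This proves the Corollary.

**Remark.** In [ORV, (2.1)], $Fs_\mu$ is also defined as $\varphi(s^*_\mu)$. Here $s^*_\mu$ is the shifted Schur function, whose value at $(\lambda_1,\lambda_2,\dots)$ is by definition the right side of (12). The map $\varphi$ is the algebra isomorphism from shifted symmetric functions to $\Lambda$ that sends each generator $s^*_{(k)}$ to $h_{k;a}$.

Our argument covers this definition too. By (12), the identity $\varphi(f)(\lambda)=f(\lambda_1,\lambda_2,\dots)$ holds for the generators, hence for all $f$. By (12) again, $\varphi(s^*_\mu)$ and $s_{\mu;a}$ agree at every $\lambda$, so they are equal.

## 5. The inputs of the original proof as consequences

This section is not needed above. It shows that both inputs of the original proof follow from Proposition 1, for arbitrary $a$.

**Giambelli's identity.** The case $d=1$ of (6) says that $s_{(p|q);a}=\langle(u|a)^p,(u|\hat a)^q\rangle$. Hence (6) gives $s_{\mu;a}=\det[s_{(p_i|q_j);a}]$.

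**The hook relation (4).** Put $f=Q(-u)/H$. Then
$$(uf)_+=uf_++\operatorname{Res}f,\qquad \langle P,1\rangle=\operatorname{Res}(PH).$$
Since $Hf$ is a polynomial, we also have $\langle1,Q\rangle=\operatorname{Res}\big(H(f_+-f)\big)=-\operatorname{Res}f$. Together these give
$$\langle uP,Q\rangle+\langle P,uQ\rangle=\langle P,1\rangle\,\langle1,Q\rangle.$$
For $P=(u|a)^p$ and $Q=(u|\hat a)^q$, this is (4).
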